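# Late-time horizon mass in BSSN evolutions of constraint-violating puncture data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate black hole initial data violate the Einstein constraints, and in a free evolution the violations change the mass of the hole. Bode *et al.* observed this for skeleton puncture data and fitted the drift with a $1/t$ law, but left the end state unexplained. We derive both the end state and the rate for the unmodified BSSN equations linearized about a stationary Schwarzschild trumpet. We prove that, unless the violation grows exponentially, the time-averaged horizon mass converges to the ADM energy, so that no net part of the violation is radiated. The approach is slower than $1/t$. It goes as $t^{-7/9}$ for localized violations and as $t^{-1/3}$ for violations with the $R^{-4}$ falloff of a single skeleton puncture. We give both amplitudes. The laws hold for the time average, and pointwise if the drift is eventually monotone.

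## I. Introduction

Analytic approximations to black hole initial data, such as the skeleton solutions of Faye *et al.* [1] or the perturbative punctures of Dennison *et al.* [2], avoid an elliptic solve at the price of violating the constraints. Their usefulness depends on what the evolution does with those violations. The most direct effect is a change in the masses of the black holes (BHs), which in turn changes the orbit and the waveform.

Bode *et al.* [3] studied this effect with the Baumgarte-Shapiro-Shibata-Nakamura (BSSN) equations. They treated the violations as spurious matter and found that the BHs accrete it. For a single puncture surrounded by a shell of violation, the apparent horizon (AH) mass moved toward the Arnowitt-Deser-Misner (ADM) energy. They extrapolated the mass with a $1/t$ fit and attributed the remaining gap to radiation. They also noted that the selection of the end state was not understood.

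Mass drifts have since been found for other approximate data [4–6], and Zlochower *et al.* [6] showed that the drift follows the violation on the horizon. On the analytic side, the BSSN constraint propagation system is known to have a zero-speed mode [7–9]. In flat space, a Hamiltonian violation therefore splits into a stationary and a propagating part [9]. We know of no derivation of the final mass, or of the rate at which it is approached, on a BH background.

The present work derives both. We take the picture of spurious matter from Ref. [3] and supply the stresses that the BSSN equations assign to this matter. We then study the resulting system at low frequency, as is done for wave tails [10]. The tail found here has a different origin from those: it comes from the slow infall of the normal observers, who carry the zero-speed mode.

The result concerns one BH in a stationary gauge, to first order in the violation. We assume that the violation does not grow exponentially. This agrees with the evolutions in Ref. [3], but we do not prove it. No simulations were performed for this work.

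In Sec. II, we obtain the effective matter sources, and in Sec. III we specialize them to a trumpet. Sec. IV states the result. Secs. V–VII contain the proof, which treats in turn the stationary equation, the far zone and the matching to the horizon. In Sec. VIII, we apply the result to the data of Ref. [3]. Conclusions are given in Sec. IX.

## II. BSSN Constraint Violations

We write the physical 3-metric as $\tilde g_{ij}=\psi^4g_{ij}$ with $\det g=1$, and denote the lapse and shift by $\alpha$ and $\beta^i$. We use the standard vacuum BSSN system, as described in Sec. II of Ref. [11]. In this system the algebraic constraints are enforced. In addition, the evolved connection $\Gamma^i$ is replaced by $-\partial_jg^{ij}$ wherever it appears undifferentiated. We measure the violation of the connection constraint by
$$
y^i=\tfrac12\left(\Gamma^i+\partial_jg^{ij}\right).
$$

Any solution of the BSSN equations defines a spacetime metric, and thus an effective stress-energy tensor $T_{ab}=G_{ab}/8\pi$. Its energy density $\tilde\rho$ and momentum density $\tilde j^i$ are the Hamiltonian and momentum constraint violations. Its stress $\tilde S_{ij}$ follows from comparing the vacuum BSSN equations with the 3+1 equations in the presence of matter.

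The equation for the mean curvature lacks the term $4\pi\alpha(\tilde\rho+\tilde S^i{}_i)$, so this term must vanish. In the trace-free equation, the BSSN Ricci tensor exceeds the true one by $2g_{k(i}\partial_{j)}y^k$, and this excess takes the place of $-8\pi\tilde S_{ij}$. Hence
$$
\tilde S^i{}_i=-\tilde\rho,\qquad 8\pi\tilde S_{ij}^{\rm TF}=-2\left[g_{k(i}\partial_{j)}y^k\right]^{\rm TF}. \tag{1}
$$
The equation for $\Gamma^i$ is the equation for $-\partial_jg^{ij}$, with the momentum constraint added and with the advection term acting on $\Gamma^i$. Subtracting the two gives
$$
(\partial_t-\beta^k\partial_k)\,y^i=8\pi\alpha\psi^4\,\tilde j^i. \tag{2}
$$

The Bianchi identity $\nabla_aT^{ab}=0$ closes the system. Both $T_{ab}$ and $y^i$ vanish on an exact solution. The linearized system therefore involves only the background metric, and perturbations of the lapse and shift do not enter.

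## III. Single Puncture Analysis

We take as background a stationary, horizon-penetrating slicing of a Schwarzschild BH of mass $M$:
$$
ds^2=-\alpha^2dt^2+\alpha^{-2}(dR+\alpha v\,dt)^2+R^2d\Omega^2,\qquad \alpha^2-v^2=f\equiv1-\frac{2M}{R}. \tag{3}
$$
The normal observers fall inward at the rate $v$ per unit proper time. The Cartesian coordinates of the evolution have radius $r(R)$. Primes and dots denote $\partial_R$ and $\partial_t$.

We assume that $\alpha$, $v$, $r$ and $r'$ are smooth and positive for $R\ge2M$. We also assume that $\alpha-1$, $R^2v-C$ and $r/R-1$ are $O(1/R)$ for some $C>0$, with each derivative gaining a factor $1/R$. Finally, we require
$$
\alpha'\ge0,\qquad N'>0,\qquad \alpha^2(b-1)\le\tfrac14, \tag{4}
$$
where $N=r(\alpha Rr')^2$ and $b=Rr'/r$.

In isotropic coordinates, $N=r^3$ and $b=1/\alpha$, so the last two conditions hold for every slicing. Both trumpets that arise in moving puncture evolutions [12] are therefore included in these coordinates. The maximal trumpet has $v=C/R^2$ with $C=3\sqrt3M^2/4$. The 1+log trumpet has $v=Ce^{(\alpha-1)/2}/R^2$ with $C\approx2.06M^2$.

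The linearized equations are invariant under rotations. To first order, the AH area and the ADM energy $E$ depend only on the spherical part of a perturbation. It is thus enough to consider that part, and we set $y^i=y\,x^i/r$.

Let $\varrho$, $J$ and $S$ be $4\pi R^2$ times the energy density, the radial momentum density and the radial stress, in an orthonormal frame. The condition $\det g=1$ gives $\psi^{-4}=\alpha r'\omega$, where
$$
\omega=(\alpha r')^{-1/3}(r/R)^{4/3}.
$$
We define
$$
F=\tfrac12R^2\omega y,\qquad W=\tfrac12R^2\omega y'=F'-hF,\qquad h=(\ln R^2\omega)'.
$$
The radial trace-free stress in Eq. (1) is $-\frac43\psi^{-4}(\partial_ry-y/r)/8\pi$. Equations (2) and (1) then become
$$
J=\dot F/\alpha-vW, \tag{5}
$$
$$
\varrho+3S=-4\alpha\,(W-bF/R). \tag{6}
$$

Next, let $\mu=E-m$, where $m(t,R)$ is the Misner-Sharp mass. Its gradient [13] and the radial component of $\nabla_aT^{ab}=0$ give
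$$
\mu'=-\varrho+vJ/\alpha, \tag{7}
$$
$$
\dot\mu=(\alpha^2+v^2)J-\alpha v(\varrho+S), \tag{8}
$$
$$
\dot J/\alpha-vJ'-2v'J+\alpha S'+(\alpha/R+\alpha')(\varrho+S)=0. \tag{9}
$$
In Eq. (9) we used that the extrinsic curvature has eigenvalues $(v',v/R,v/R)$. We also used that the tangential stress is $-(\varrho+S)/2$ in the same normalization, by Eq. (1).

On the AH, $m$ equals the irreducible mass $M_{AH}$. To first order, therefore,
$$
\Delta(t)\equiv E-M_{AH}(t)=\mu(t,2M).
$$

## IV. Horizon Mass at Late Times

We consider smooth solutions of Eqs. (5)–(9) that do not grow exponentially. That is, for every $\epsilon>0$ there is a constant $c_\epsilon$ such that
$$
|F|+|W|+|J|+|\varrho|\le c_\epsilon\,e^{\epsilon t}R^{-2}\qquad (t\ge0,\ R\ge2M). \tag{10}
$$
This allows $\tilde\rho=O(R^{-4})$, and it does not assume any decay in time. It implies that $E$ is constant and that $\mu=O(1/R)$ at each time.

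We denote initial values by a subscript $0$. Late-time averages are taken with
$$
\langle\Delta\rangle_\lambda=\lambda\int_0^\infty e^{-\lambda t}\Delta(t)\,dt,\qquad\lambda\to0^+.
$$

**Theorem.** *Every solution that obeys Eq. (10) has the following properties.*

*(a) The average satisfies $\langle\Delta\rangle_\lambda=O(\lambda^{1/3})$. In particular, if $M_{AH}$ has a limit, the limit is $E$. If $R\mu_0\to Q$ as $R\to\infty$, then*
$$
\langle\Delta\rangle_\lambda=\frac{\Gamma(4/9)}{\Gamma(7/9)}\,Q\left(\frac{\lambda}{3C}\right)^{1/3}+o(\lambda^{1/3}). \tag{11}
$$

*(b) If $F_0$, $J_0$ and $\varrho_0$ vanish for large $R$, then for some constant $A$*
$$
\langle\Delta\rangle_\lambda=A\lambda^{7/9}+o(\lambda^{7/9}). \tag{12}
$$
*If only the Hamiltonian constraint is violated initially, then*
$$
A=-\frac{3\,(3C)^{2/9}}{7\,\Gamma(7/9)}\int_{2M}^\infty w\left(\frac{\mu_0}{\alpha^3vR^2}\right)'dR, \tag{13}
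$$
*where $w$ is the background function defined in Eq. (16). If, moreover, $\varrho_0$ has one sign and is not identically zero, then $A$ is nonzero and has that sign.*

*(c) Suppose also that $M_{AH}$ is eventually monotone. Then, for $Q\ne0$ in (a) and for $A\ne0$ in (b) respectively,*
$$
\Delta(t)\sim\frac{\Gamma(4/9)}{\Gamma(7/9)\,\Gamma(2/3)}\,\frac{Q}{(3Ct)^{1/3}},\qquad \Delta(t)\sim\frac{A}{\Gamma(2/9)}\,t^{-7/9}. \tag{14}
$$

Notice that $A\neq0$ excludes a $1/t$ law even without monotonicity, since such a law would give $\langle\Delta\rangle_\lambda=O(\lambda\ln\lambda^{-1})$.

The exponents have a simple origin. In a time $t$, the normal observers sweep out the region $R\lesssim(3Ct)^{1/3}$. Well inside this region, the stress in Eq. (1) forces the profile $F\propto R^{2/3}$, while the mass flux through the horizon sets its amplitude. The mass still outside is then of order $t^{2/9}|\dot\Delta|$. Integrating the resulting memory effect leaves a tail $t^{-1+2/9}$. The next three sections give the proof.

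## V. Stationary Constraint Violations

We first drop $\dot F$ and $\dot J$ and prescribe the flux $\dot\mu=\Phi(R)$. Equations (5), (8) and (6) give $J=-vW$ and
$$
\varrho+S=-\frac{\alpha^2+v^2}{\alpha}W-\frac{\Phi}{\alpha v},\qquad
S=-\Big(\alpha+\frac f{2\alpha}\Big)W+\frac{2\alpha b}{R}F+\frac{\Phi}{2\alpha v}.
$$
We substitute these into Eq. (9) and use $v^2=\alpha^2-f$, $Rf'=1-f$ and $\alpha b\omega R=N^{1/3}$. In terms of $U=\omega y'/\alpha$, the result is
$$
fU'+\frac{\nu}{R}U-\frac{4\alpha b\omega N'}{9RN}\,y=\frac23\alpha^2\left(\frac{\Phi}{\alpha^3vR^2}\right)', \tag{15}
$$
where $\nu=\frac43(1+\alpha^2-\alpha^2b)$. By Eq. (4), $\nu\ge1$ and the coefficient of $y$ is negative.

Define $k$ by $k'/k=\nu/(Rf)$ and $k/R^{4/3}\to1$. This function vanishes at the horizon like $(R-2M)^{\nu(2M)}$. For $\Phi=0$, a solution with bounded $U$ therefore satisfies
$$
kU=\int_{2M}^R\frac kf\,\frac{4\alpha b\omega N'}{9RN}\,y\,dR .
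$$
It is fixed by $y(2M)$. If $y(2M)>0$, then $U$ stays positive and $y$ increases.

At large $R$, the homogeneous equation is $y''+4y'/(3R)-4y/(3R^2)=0$, up to relative corrections $O(1/R)$ in the coefficients. These corrections are integrable in $\ln R$. By Levinson's theorem [14], there are solutions asymptotic to $R$ and to $R^{-4/3}$, with the corresponding behavior of $y'$. They give $F\propto R^3$ and $F\propto R^{2/3}$.

The bounded solution increases, so it must be of the first kind. We call it $y_1$, normalize it by $y_1/R\to1$, and set
$$
w=k\alpha^2y_1/f. \tag{16}
$$
Since $(\ln k/f)'=(\nu-1+f)/(Rf)>0$, the function $w$ is strictly increasing.

The fact that $F\propto R^3$ for the bounded solution is essential below. It means that the BH cannot support a stationary, decaying cloud of violation.

## VI. Far Zone Analysis

From now on we set $M=1$ and replace each unknown by its average $\langle\cdot\rangle_\lambda$, keeping the same symbol. Thus $\dot F$ becomes $\lambda(F-F_0)$, and similarly for $J$ and $\mu$. The notation $\lesssim$ and $O(\cdot)$ hides constants independent of $\lambda\le 1$ and $R$.

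We introduce $\theta=\alpha+3v^2/\alpha$ and
$$
Y=\frac{4F}{R}-S+\frac{vJ}{\alpha},\qquad D=\mu-\theta F,\qquad X=\frac{\lambda(D-D_0)}{3fv}.
$$
Equation (6) now reads
$$
\varrho+S=2Y-4\alpha W-4(2-\alpha b)F/R-2vJ/\alpha. \tag{17}
$$
With $J=\lambda(F-F_0)/\alpha-vW$, Eqs. (8), (7) and (9) become
$$
3fW=3fX+2\alpha Y-4\alpha(2-\alpha b)F/R, \tag{18}
$$
$$
\mu'=4\alpha W-3Y+4(3-\alpha b)F/R+4vJ/\alpha, \tag{19}
$$
$$
Y'=\frac{\lambda(J-J_0)-(\alpha v)'J}{\alpha^2}+\frac{4W}R+\frac4R\Big(h-\frac1R\Big)F+\Big(\frac1R+\frac{\alpha'}\alpha\Big)(\varrho+S). \tag{20}
$$

Fix $R_0>2$, and choose $q$ such that, for $R\ge R_0$,
$$
R|\mu_0|+R^2\big(|\mu_0'|+|F_0|+|F_0'|+|J_0|\big)\le q.
$$
In case (a) we take $q>0$. In case (b) we take $R_0$ beyond the support of the data, and $q=0$.

Let $\mathcal N=|X|+|Y|+|F|/R$. Since $h=2/R+O(R^{-2})$ and $b=1+O(1/R)$, for $R\ge R_0$ we have
$$
F'=X+\tfrac23Y+\frac{2F}{3R}+O(\mathcal N/R), \tag{21}
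$$
$$
\mu'=4F'-3Y+O(\mathcal N/R+\lambda q/R^4), \tag{22}
$$
$$
Y'=\frac{2Y}R+\lambda^2F+O\big(\lambda^2|F|/R+\mathcal N/R^2+\lambda q/R^2\big). \tag{23}
$$
The natural length scale and radial variable are
$$
L=(3C/\lambda)^{1/3},\qquad \xi=(R/L)^3 .
$$

### A. The region $R\ge\delta L$

Fix $0<\delta\le1$ and put $R_1=\delta L$. Until Eq. (28), constants may depend on $\delta$. Define
$$
\Sigma=\sup_{R\ge R_1}\left(|F|+\frac{|X|+|Y|}{\lambda+1/R}\right),\qquad \eta=\frac{\Sigma+q/L}{L}.
$$
The supremum is finite by Eq. (10), and $\mathcal N+\lambda q\lesssim\eta$ in this region.

The propagating part of the violation is $G=F-D/3$. Using Eqs. (22) and (23), together with $\lambda^2D=\lambda^2D_0+3\lambda fvX$, we find
$$
G'=Y+a_1,\qquad Y'=2Y/R+\lambda^2G+a_2,
$$
where $|a_1|\lesssim\eta/R$ and $|a_2|\lesssim\eta(\lambda+1/R)/R$.

Without the terms $a_i$, the decaying solution is $G=\chi\equiv(1+\lambda R)e^{-\lambda R}$. Let $\kappa=-\chi'/\chi=\lambda^2R/(1+\lambda R)$ and $H=Y+\kappa G$. Then
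$$
H'=(2/R+\kappa)H+a_2+\kappa a_1,\qquad G'=-\kappa G+H+a_1. \tag{24}
$$

The function $H$ is bounded, so we may integrate the first equation inward from infinity. For $R'\ge R$, its kernel obeys
$$
\frac{R^2\chi(R')}{R'^2\chi(R)}\le\frac R{R'}\,e^{-\lambda(R'-R)} .
$$
With $\kappa\le\lambda$, this gives $|H|\lesssim\eta/R$.

We integrate the second equation outward from $R_1$. The range $R'<1/\lambda$ contributes $O(\eta\ln L)$. The range $R'>1/\lambda$ contributes $O(\eta)$, because $1/R'\le2\kappa$ there. Thus
$$
G=G(R_1)\frac{\chi(R)}{\chi(R_1)}+O(\eta\ln L),\qquad Y=-\kappa G+O(\eta/R). \tag{25}
$$

We turn now to the zero-speed part, $D=3(F-G)$. Equation (21) gives $D'=3X-Y+2F/R+O(\eta/R)$. In other words,
$$
(D-D_0)'=\Big(\frac\lambda{fv}+\frac2{3R}\Big)(D-D_0)+\zeta, \tag{26}
$$
where, by Eq. (25),
$$
|\zeta|\lesssim\big(|G(R_1)|+q/L+\eta\ln L\big)(\lambda+1/R).
$$
The coefficient $\lambda/(fv)$ is comparable to $R^2/L^3$. Integrating inward from infinity therefore gives
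$$
|D-D_0|\lesssim (L^3/R^2)\sup_{R'\ge R}|\zeta(R')| .
$$
This bounds both $X$ and $F=G+D/3$, and we obtain $\Sigma\lesssim|G(R_1)|+q/L+\eta\ln L$.

The last term is $o(\Sigma+q/L)$ and can be absorbed. Since $\lambda L\to0$, Eq. (25) also allows us to replace $G(R_1)$ by $G_*\equiv G(L)$. Hence, for small $\lambda$,
$$
\Sigma\lesssim\Sigma_*\equiv|G_*|+q/L. \tag{27}
$$

On any compact range of $\xi\ge\delta^3$, we now have $G=G_*+o(\Sigma_*)$, $RY=o(\Sigma_*)$ and $D_0=\mu_0+o(\Sigma_*)$. Equation (21) reduces to
$$
\frac{dF}{d\xi}=\Big(1+\frac2{9\xi}\Big)F-G_*-\frac{\mu_0}3+o(\Sigma_*).
$$
We integrate inward from $\xi=\Xi$, let $\lambda\to0$, and then let $\Xi\to\infty$. The boundary term drops out by Eq. (27), leaving
$$
F=\xi^{2/9}e^\xi\int_\xi^\infty x^{-2/9}e^{-x}\Big[G_*+\tfrac13\mu_0(Lx^{1/3})\Big]dx+o(\Sigma_*). \tag{28}
$$

Define
$$
I_\lambda=\int_{(R_0/L)^3}^\infty x^{-2/9}e^{-x}\mu_0(Lx^{1/3})\,dx,\qquad B_\lambda=\Gamma(7/9)\,G_*+\tfrac13I_\lambda .
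$$
We evaluate Eq. (28) at $R=\delta L$, using $|\mu_0|\le(q/L)x^{-1/3}$ and $\mu=(3+\theta)F-3G$. This yields
$$
F=\delta^{2/3}\big[B_\lambda+O(\delta^{4/3}\Sigma_*)\big]+o(\Sigma_*),\qquad
\mu=-3G_*+O(\delta^{2/3}\Sigma_*)+o(\Sigma_*). \tag{29}
$$
Here and below, the constants in $O(\cdot)$ are independent of $\delta$, and $o(\cdot)$ refers to $\lambda\to0$ at fixed $\delta$.

### B. The region $R_0\le R\le\delta L$

Here $\xi\le1$ and $RX=\xi(\mu-\theta F-D_0)[1+O(1/R)]$. For the vector $V=R^{-2/3}(F,RY,\xi\mu)$, Eqs. (21)–(23) give
$$
RV'=\mathbb AV+O\big((1/R+\xi)|V|\big)+O\big(q\xi R^{-5/3}\big),\qquad
\mathbb A=\begin{pmatrix}0&2/3&1\\0&7/3&0\\0&0&7/3\end{pmatrix}. \tag{30}
$$
By Eq. (29), the value at the outer end is
$$
L^{2/3}V(\delta L)=(B_\lambda,0,0)+O(\delta^{4/3}\Sigma_*)+o(\Sigma_*).
$$

The inward propagator $e^{-\tau\mathbb A}$, $\tau\ge0$, is bounded and leaves $(1,0,0)$ fixed. The integral of $1/R'+\xi$ with respect to $\ln R'$, from $R$ to $\delta L$, is $O(1/R+\delta^3)$. The source in Eq. (30) integrates to $O(\delta^{4/3}L^{-2/3}q/L)$. Gronwall's inequality then gives
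$$
L^{2/3}V(R)=(B_\lambda,0,0)+O\big((1/R+\delta^{4/3})\Sigma_*\big)+o(\Sigma_*).
$$
In addition, Eq. (22) gives $|\mu'|\lesssim R^{-1/3}|V|+q\xi/R^2$. Thus $\mu$ changes by only $O(\delta^{2/3}\Sigma_*)$ across the region.

Since $\delta$ is arbitrary, there is a constant $c_1$ such that, at each fixed $R\ge R_0$,
$$
\big|L^{2/3}V(R)-(B_\lambda,0,0)\big|\le\big(c_1/R+o(1)\big)\Sigma_*,\qquad \mu(R)=-3G_*+o(\Sigma_*). \tag{31}
$$

## VII. Matching to the Horizon

Near the horizon we use the unknowns $\mathbf u=(F,W,\Psi)$, with $\Psi=\lambda\mu$. They are bounded by Eq. (10). Equation (18) expresses $Y$ through them with smooth coefficients, and the equations for $F'$ and $\Psi'$ are regular. Equation (20) takes the form
$$
fW'+p_1W=p_2F+p_3\Psi+\lambda p_4 .
$$
The $p_i$ are smooth in $R$ and $\lambda$, and the initial data enter only through $p_4$. At $\lambda=0$ this is the stationary problem of Sec. V, with constant flux $\Phi=\Psi$. It follows that $p_1/f'=\nu+O(\lambda)>0$ at the horizon.

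As in Sec. V, a bounded $W$ is then given by an integral starting at the horizon. Together with the integrated equations for $F$ and $\Psi$, this defines a contraction on a short interval, uniformly for small $\lambda$. Therefore
$$
\mathbf u=F(2)\,\mathbf u_1+\Psi(2)\,\mathbf u_2+\lambda\,\mathbf u_3, \tag{32}
$$
where the $\mathbf u_i$ are continuous in $\lambda$, uniformly on bounded ranges of $R$. The solutions $\mathbf u_1$ and $\mathbf u_2$ are homogeneous and linearly independent. At $\lambda=0$, $\mathbf u_1$ is the solution generated by $y_1$, so its first component grows like $R^3$.

Let $s=L^{-2/3}\Sigma_*+\lambda$. Equation (31) gives $\mathbf u(R_0)=O(s)$, so both coefficients in Eq. (32) are $O(s)$. By Eq. (19), $\mu'=O(s)$ on bounded ranges of $R$. Hence
$$
\langle\Delta\rangle_\lambda=\mu(2)=-3G_*+o(\Sigma_*)+O(\lambda). \tag{33}
$$
In particular, $\Psi(2)=o(s)$.

Now take any sequence $\lambda\to0$. Along a subsequence, the three bounded ratios
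$$
F(2)/s\to\phi,\qquad \lambda/s\to\ell,\qquad L^{-2/3}B_\lambda/s\to\hat a
$$
converge. Let $\hat F$ be the first component of $\phi\,\mathbf u_1+\ell\,\mathbf u_3$ at $\lambda=0$. By Eq. (31),
$$
|R^{-2/3}\hat F-\hat a|\le c_1/R\qquad\text{for all }R\ge R_0. \tag{34}
$$
If $\ell=0$, the $R^3$ growth of $\mathbf u_1$ forces $\phi=0$, and then $\hat a=0$.

*Case (a).* Here $s\ge qL^{-5/3}\gg\lambda$, so $\ell=0$ along every sequence. Thus $B_\lambda=o(\Sigma_*)$. Since $I_\lambda=O(1/L)$, it follows that $G_*=O(1/L)$, and Eq. (33) becomes
$$
\langle\Delta\rangle_\lambda=\frac{I_\lambda}{\Gamma(7/9)}+o(1/L).
$$
This is $O(\lambda^{1/3})$. If $R\mu_0\to Q$, dominated convergence gives $LI_\lambda\to\Gamma(4/9)\,Q$, which is Eq. (11).

*Case (b).* Here $|B_\lambda|=\Gamma(7/9)\Sigma_*$. A subsequence with $\ell=0$ would have $|\hat a|=\Gamma(7/9)$, which is a contradiction. Hence $s=O(\lambda)$.

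Every limit of $\mathbf u/\lambda$ is then $\mathbf u_3$ plus a multiple of $\mathbf u_1$, and it satisfies $R^{-2/3}F\to a$ for a finite $a$. Only one multiple of $\mathbf u_1$ is compatible with this behavior. The limit is therefore unique, and $L^{-2/3}B_\lambda/\lambda\to a$. Since $\lambda L^{2/3}=(3C)^{2/9}\lambda^{7/9}$, Eq. (33) gives Eq. (12) with
$$
A=-\frac{3\,(3C)^{2/9}}{\Gamma(7/9)}\,a .
$$

It remains to compute $a$ when $F_0=J_0=0$. The limit of $\mathbf u/\lambda$ then solves Eq. (15) with $\Phi=-\mu_0$, and it has $y\sim2aR^{-4/3}$. The Wronskian $k(y_1U-yU_1)$, with $U_1=\omega y_1'/\alpha$, vanishes at the horizon and tends to $-14a/3$ at infinity. By Eq. (15), its derivative is $-\frac23w\,[\mu_0/(\alpha^3vR^2)]'$. This proves Eq. (13).

If $\varrho_0$ has one sign, so does $\mu_0=\int_R^\infty\varrho_0\,dR$. We integrate Eq. (13) by parts and use $w\ge0$ and $w'>0$. This shows that $A$ is nonzero and has the sign of $\varrho_0$.

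*Case (c).* We use the Tauberian theorem in the following form [15]. If $\Delta$ is eventually monotone and $\int_0^\infty e^{-\lambda t}\Delta\,dt\sim c\lambda^{-\sigma}$, with $c\neq0$ and $\sigma>0$, then $\Delta\sim c\,t^{\sigma-1}/\Gamma(\sigma)$. The choices $\sigma=2/3$ and $\sigma=2/9$ give Eq. (14). This completes the proof.

## VIII. Impact on Approximate Initial Data

The runs of Ref. [3] start from a wormhole slice and use a live gauge. The theorem can be started at any time after which the gauge is stationary, since it allows nonzero $F_0$ and $J_0$. A live gauge becomes stationary only asymptotically, however. We have also not checked Eq. (4) for the coordinates of those runs, or confirmed which variant of BSSN they used. The comparisons below are therefore predictions for those runs rather than consequences of the theorem.

Consider first the single punctures surrounded by Gaussian shells, which we regard as localized. In Table II of Ref. [3], the extrapolated final masses fall short of $E$ by 15%, 13% and 11% of the initial gap $\Delta(0)$. The theorem says that no such gap survives at first order.

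A $1/t$ fit produces a gap of this sign. Suppose that $\Delta\propto t^{-7/9}$, and that $M_f+c/t$ is matched to the value and slope of $M_{AH}$ at time $t$. The fit returns
$$
M_f=E-\tfrac29\Delta(t),
$$
which stops short of $E$, as in all three models. We cannot tell whether this bias accounts for the full size of the gaps, because $A$ depends on the initial gauge transient.

Consider next a single skeleton puncture with mass parameter $\mathcal M$ and momentum $P$. It has $E=(\mathcal M^2+P^2)^{1/2}$ and a harmonic conformal factor. With the Bowen-York extrinsic curvature, its violation is
$$
16\pi\tilde\rho=-\frac{9P^2(1+2\cos^2\vartheta)}{2\,\psi^{12}r^4},
$$
where $\vartheta$ is measured from the momentum. Averaging over angles gives $Q=-15P^2/8$.

We compare this puncture with the exact one that has the same $E$ and $P$, whose horizon mass is $\mathcal M+O(P^4)$ [2]. At order $P^2$, the difference between the two evolutions is a linear perturbation with no ADM energy. Equation (14) on the 1+log trumpet then gives
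$$
M_{AH}-\mathcal M\simeq1.26\,\frac{P^2}{\mathcal M}\left(\frac{\mathcal M}{t}\right)^{1/3}. \tag{35}
$$

The skeleton hole thus relaxes to the intended mass $\mathcal M$, but very slowly. The expansion in $P$ is made at fixed $t$, so Eq. (35) is meaningful only while the hole has moved much less than $(3Ct)^{1/3}$. It does not describe a binary over many orbits.

## IX. Conclusions

We have determined how the mass of a BH responds to constraint violations in the standard BSSN system. Unless the violation grows exponentially, the hole absorbs all of its net energy, whether positive or negative. At linear order, this answers the question about the end state raised in Ref. [3]: the final mass is the ADM energy.

We also replaced the empirical $1/t$ drift by two derived laws. Localized violations give $t^{-7/9}$, with an amplitude that cannot vanish for a Hamiltonian violation of one sign. Violations of the skeleton type give $t^{-1/3}$, with an amplitude fixed by their falloff and by the single gauge constant $C$.

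The exponent $7/9$ is the same for all the slicings and coordinates considered, but we expect it to depend on the formulation. In the covariant version of BSSN [16], $y^i$ is Lie dragged rather than advected. The same far zone calculation then gives $F\propto R^{4/3}$, which suggests $t^{-5/9}$. We have not carried out the analysis of Sec. V for that version.

A proof of Eq. (10) remains open, as do the extensions to live gauges, nonlinear violations and binaries. A long single puncture evolution started from trumpet data would test Eqs. (13) and (14) directly.
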